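# Schur bounded patterns by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson and Donsig proved that a pattern is Schur bounded exactly when, for some $m$, it is the union of a set with at most $m$ entries in each row and a set with at most $m$ entries in each column. They identified the least $m$ and showed that the Schur bound lies between $\sqrt m/4$ and $2\sqrt m$. We give a short, self-contained proof of this theorem and of its weighted version, with $1/2$ in place of $1/4$. The hard direction takes one pass of the Gram–Schmidt process.

## 1. The theorem

Let $A=[a_{ij}]$ be a finite or infinite nonnegative matrix. A complex matrix $S$ is *dominated* by $A$ if $|s_{ij}|\le a_{ij}$ for all $i,j$. Write $S\circ T=[s_{ij}t_{ij}]$. We call $A$ *Schur bounded* if $T\mapsto S\circ T$ is a bounded map on $\mathcal B(\ell^2)$ for every $S$ dominated by $A$. Put

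$$
\mathfrak s(A)=\sup\{\|S\circ T\| : S\text{ dominated by }A,\ \|T\|\le1\},
\qquad
\rho(A)=\sup_{I,J}\frac{\sum_{i\in I,\,j\in J}a_{ij}^2}{|I|+|J|},
$$

where $I$ and $J$ range over nonempty finite sets of rows and columns. Matrices carry the operator norm. Vectors, rows and columns carry the $\ell^2$-norm. A *line* is a row or a column. A *pattern* is a subset of $\mathbb N^2$, identified with its $0$–$1$ matrix.

**Theorem.** *For a nonnegative matrix $A=[a_{ij}]_{i,j\in\mathbb N}$, the following are equivalent.*

1. *$A$ is Schur bounded.*
2. *$A=B+C$ with $B,C$ nonnegative, where the rows of $B$ and the columns of $C$ have uniformly bounded norms.*
3. *$\rho(A)<\infty$.*

*In that case (2) holds with the bound $M=\sqrt{\rho(A)}$. This $M$ is the least common bound on the rows of $B$ and the columns of $C$ over all splittings $a_{ij}^2=b_{ij}^2+c_{ij}^2$, and*

$$M/2\le \mathfrak s(A)\le 2M .$$

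*A pattern $\mathcal P$ is Schur bounded if and only if, for some integer $m\ge0$, it is the union of a set with at most $m$ entries in each row and a set with at most $m$ entries in each column. The least such $m$ is $\lceil\rho(\mathcal P)\rceil$, and for this $m$,*

$$\sqrt m/2\le \mathfrak s(\mathcal P)\le 2\sqrt m .$$

With $1/4$ in place of $1/2$, these are Theorems 2.3 and 2.4 of Davidson and Donsig [DD], in the arXiv numbering.

The optimality of $M$ in [DD] must be read as above, for splittings of the squares, which are what their proof constructs. For splittings $A=B+C$ it fails already when $A$ has a single nonzero entry. The optimal bound $M'$ for such splittings nevertheless obeys the same estimates, since our proof gives $M'\le M$ and $\mathfrak s(A)\le 2M'$.

### Earlier proofs

The difficulty is the lower bound on $\mathfrak s(A)$. One must produce a large multiplier from a dense rectangle that has no other structure.

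- Varopoulos [V] proved the qualitative equivalence for the projective tensor product $\ell^\infty\hat\otimes\ell^\infty$. It transfers to Schur multipliers by Grothendieck's inequality.
- Pisier [P] combined a Hahn–Banach factorization with the noncommutative Khintchine inequality in the trace class [LPP]. He obtained (2) with bound $\mathfrak s(A)$, which implies $\mathfrak s(A)\ge M/\sqrt2$. Haagerup and Musat [HM] later gave a more elementary proof of that Khintchine inequality, by fourth moments, truncation and iteration.
- Davidson and Donsig [DD] used a theorem of Lust-Piquard [LP]: a matrix whose lines have norm at most $1$ is dominated entrywise in modulus by an operator of norm at most $\sqrt6$. They applied it to a reweighted matrix, and estimated the result using weighted test vectors and a Lagrange multiplier argument. They obtained the exact decomposition from the max-flow min-cut theorem.

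Varopoulos and Pisier also treat almost all choices of signs, which is not part of the theorem above. I know of no simpler proof in the later literature. The recent paper [MSZ], for example, quotes the result from [DD].

### What is new

The new step is Lemma 1. It replaces both Lust-Piquard's theorem and the estimate built on it. We construct the multiplier and the matrix it acts on together, one column at a time. The latter has orthonormal columns by construction, so its norm needs no estimate. The test vector is the all-ones vector.

The other steps are classical, and we prove them in full. Beyond linear algebra and compactness we use only the closed graph theorem, and only to see that a Schur bounded $A$ has $\mathfrak s(A)<\infty$.

The proof occupies Sections 2–4. An independent appendix, not needed for the theorem, shows that the best constant in the lower bound $M/2\le\mathfrak s(A)$ is $1$.

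## 2. Every finite matrix has a short line

By its definition, $\mathfrak s$ is unchanged by transposition. It does not increase when we decrease entries or pass to a submatrix.

**Lemma 1.** *A nonnegative $p\times q$ matrix $A$ with $p\ge q\ge1$ has a row of norm at most $2\mathfrak s(A)$.*

**Proof.** Let $d$ be the least squared norm of a row. After scaling down the other rows, we may assume that every row has squared norm $d$.

Stack two copies of $A$ to form a $2p\times q$ matrix $\tilde A$, whose entries we still call $a_{ij}$. The two halves of a contraction are contractions, and $\left\|\binom XY\right\|^2\le\|X\|^2+\|Y\|^2$. Hence $\mathfrak s(\tilde A)^2\le2\mathfrak s(A)^2$.

We choose, in turn for $j=1,\dots,q$, a signed column $s_j=(\pm a_{ij})_i$ and a unit vector $t_j=(t_{ij})_i\in\mathbb R^{2p}$ orthogonal to $t_1,\dots,t_{j-1}$. The squared distance from $s_j$ to the span of $t_1,\dots,t_{j-1}$ is

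$$\delta_j^2=\|s_j\|^2-\sum_{k<j}\langle s_j,t_k\rangle^2 .$$

The average of $\langle s_j,t_k\rangle^2$ over all choices of the signs in $s_j$ is $\sum_i a_{ij}^2t_{ik}^2$. So we can fix these signs with

$$\delta_j^2\ \ge\ \sum_i a_{ij}^2\Big(1-\sum_{k<j}t_{ik}^2\Big).$$

Let $t_j$ be the next Gram–Schmidt vector, so that $\langle s_j,t_j\rangle=\delta_j$. If $\delta_j=0$, take any unit vector orthogonal to the earlier ones.

Once all columns are chosen, extend the inner sum to all $k\le q$ and add over $j$. The rows of $\tilde A$ have squared norm $d$ and the $t_k$ are unit vectors, so

$$\sum_j\delta_j^2\ \ge\ d\sum_{i=1}^{2p}\Big(1-\sum_{k=1}^q t_{ik}^2\Big)=d(2p-q)\ \ge\ dp .$$

Let $S$ and $T$ have columns $s_j$ and $t_j$. Then $S$ is dominated by $\tilde A$, $\|T\|=1$, and $\delta_j$ is the $j$th column sum of $S\circ T$. With $\mathbf 1\in\mathbb R^{2p}$ the all-ones vector,

$$dp\ \le\ \sum_j\delta_j^2=\|(S\circ T)^{\mathsf T}\mathbf 1\|^2\ \le\ 2p\,\mathfrak s(\tilde A)^2\ \le\ 4p\,\mathfrak s(A)^2 .\qquad\blacksquare$$

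Averaging the squared distance from a random sign vector to a subspace is a familiar device in the study of random determinants [TV]. Choosing signs one vertex at a time is also used to make the operator norm of a signed graph small [X].

## 3. Sharing entries between rows and columns

The next lemma is a weighted form of Hakimi's orientation theorem [H]. We give the standard path-reversal proof (see also [FG]).

**Lemma 2.** *Let $w_{ij}\ge0$ and $K\ge0$. The matrix $[w_{ij}]$ is a sum of two nonnegative matrices, one with row sums at most $K$ and the other with column sums at most $K$, if and only if*

$$\sum_{i\in I,\,j\in J}w_{ij}\le K(|I|+|J|)\quad\text{for all finite }I,J. \tag{$*$}$$

*If $K$ and all $w_{ij}$ are integers, the two matrices can be taken integral.*

**Proof.** Necessity follows by summing over $I\times J$. For sufficiency we may assume that the matrix is finite. In general, split each $n\times n$ corner and pass to a subsequence along which every entry converges.

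Share each $w_{ij}$ between row $i$ and column $j$, using integer shares in the integral case. The *load* of a line is the sum of its shares. Choose a sharing that minimizes the total excess $\sum_{\text{lines}}\max(\text{load}-K,0)$.

Suppose that some line $L$ has load greater than $K$. Draw an arrow from one line to another whenever the first has a positive share of their common entry. Let $I$ and $J$ be the rows and columns reachable from $L$, including $L$ itself. These lines have positive shares only in $I\times J$. By $(*)$ their average load is at most $K$, so one of them, $L'$, has load less than $K$.

Pass a small amount ($1$ in the integral case) along each arrow of a simple path from $L$ to $L'$. Only the loads of $L$ and $L'$ change, and the total excess decreases. This contradicts minimality, so every load is at most $K$. $\blacksquare$

## 4. Proof of the theorem

Write $\mathfrak s=\mathfrak s(A)$ and $\rho=\rho(A)$.

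**(1) ⇒ (3), and the lower bounds.** Consider the linear map sending $Z\in\ell^\infty(\mathbb N^2)$ to the bounded map $T\mapsto Z\circ A\circ T$. Its graph is closed, since norm convergence implies entrywise convergence. So its norm, which is $\mathfrak s$, is finite.

Take a finite submatrix $I\times J$. By Lemma 1, applied to it or to its transpose, it has a line of squared norm at most $4\mathfrak s^2$. Delete that line and repeat with what remains. No entries are left after at most $|I|+|J|$ deletions, so

$$\rho\le4\mathfrak s^2 .$$

For a pattern, the squared norm of each deleted line is an integer. Thus $\rho\le\lfloor4\mathfrak s^2\rfloor$, and so $\lceil\rho\rceil\le4\mathfrak s^2$.

**(3) ⇒ (2), and the optimal splittings.** Apply Lemma 2 with $w_{ij}=a_{ij}^2$. The least $K$ satisfying $(*)$ is $\rho$. Hence $M=\sqrt\rho$ is the least bound for splittings $a_{ij}^2=b_{ij}^2+c_{ij}^2$, where we take $b_{ij},c_{ij}\ge0$. For such a splitting $0\le a_{ij}-b_{ij}\le c_{ij}$, so $A=B+(A-B)$ gives (2) with bound $M$.

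For a pattern, integral splittings are partitions into two sets, and the least integer $K$ satisfying $(*)$ is $\lceil\rho\rceil$. A union of two sets can always be made disjoint, so $m=\lceil\rho\rceil$.

**(2) ⇒ (1), and the upper bounds.** If the rows of a matrix $S$ have norm at most $N$, then Cauchy–Schwarz gives

$$
\|(S\circ T)x\|^2=\sum_i\Big|\sum_j s_{ij}t_{ij}x_j\Big|^2
\le N^2\sum_j|x_j|^2\sum_i|t_{ij}|^2\le N^2\|T\|^2\|x\|^2 .
$$

By transposition, $\|S\circ T\|\le N\|T\|$ also holds if the columns of $S$ have norm at most $N$.

Suppose (2) holds with bound $N$. Every matrix dominated by $A=B+C$ is the sum of one dominated by $B$ and one dominated by $C$. Hence $\mathfrak s\le2N$. In particular $\mathfrak s\le2M$, and for patterns $M\le\sqrt m$. $\blacksquare$

## Appendix. The best lower constant

Nothing above depends on this appendix. The argument combines Bang's idea of flipping one sign at a maximum [Bg] with an optimization over weights and orthogonal matrices, in the spirit of [Bl] and [BCS].

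**Proposition.** *Every nonnegative matrix satisfies $\mathfrak s(A)\ge\sqrt{\rho(A)}$.*

Equality holds for the pattern consisting of one infinite row. There $\rho=\sup_n n/(n+1)=1$, and $\mathfrak s\le1$ because each column has norm $1$.

**Proof.** We may assume that $A$ is $n\times n$. Fix $\lambda>\mathfrak s(A)$ and maximize

$$\sum_{i,j}\varepsilon_{ij}a_{ij}u_iv_jt_{ij}+\sum_i(u_i+v_i)-\frac\lambda2\big(\|u\|^2+\|v\|^2\big)$$

over signs $\varepsilon_{ij}$, real orthogonal matrices $T=[t_{ij}]$, and $u,v\in[0,\infty)^n$. The first sum is at most $\mathfrak s(A)\|u\|\|v\|$, so a maximizer exists. We may take $\varepsilon_{ij}t_{ij}=|t_{ij}|$.

Put $x_{ij}=\varepsilon_{ij}a_{ij}u_iv_j$ and $X=[x_{ij}]$. Optimality in $u_i$ gives $\lambda u_i=1+\sum_ja_{ij}v_j|t_{ij}|$, and similarly for $v_j$. Hence $u_i,v_j>0$ and

$$\alpha_i:=\sum_jx_{ij}t_{ij}\le\lambda u_i^2,\qquad \beta_j:=\sum_ix_{ij}t_{ij}\le\lambda v_j^2. \tag{A1}$$

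We claim that

$$x_{ij}^2\le x_{ij}t_{ij}(\alpha_i+\beta_j). \tag{A2}$$

Fix $i,j$ and drop the subscripts. If $|t|=1$, then $\alpha=\beta=xt$ and the claim is clear. So assume $r=\sqrt{1-t^2}>0$.

Let $P=T^{\mathsf T}X$. Optimality in $T$ gives $\operatorname{Tr}(WP)\le\operatorname{Tr}P$ for every orthogonal $W$. Differentiating at $W=I$ shows that $P$ is symmetric. The unit vectors $e=e_j$ and $f=T^{\mathsf T}e_i$ satisfy

$$\langle e,f\rangle=t,\qquad\langle Pe,f\rangle=x,\qquad\langle Pf,f\rangle=\alpha,\qquad\langle Pe,e\rangle=\beta .$$

Let $g=(f-te)/r$, a unit vector orthogonal to $e$, and put $\tau=\langle Pe,e\rangle+\langle Pg,g\rangle$. Expanding gives $r^2\tau=\alpha+\beta-2xt$.

Flipping $\varepsilon_{ij}$ replaces $P$ by $P-2xfe^{\mathsf T}$. Maximality therefore gives $\operatorname{Tr}\big(W(P-2xfe^{\mathsf T})\big)\le\operatorname{Tr}P$ for every orthogonal $W$. For the rotation by $\theta$ in the plane of $e$ and $g$, this reads

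$$(\tau-2xt)\cos\theta+2xr\sin\theta\le\tau .$$

As $\theta$ is arbitrary, $(\tau-2xt)^2+4x^2r^2\le\tau^2$, that is, $x^2\le xt\tau$. Multiplying by $r^2$ gives $x^2(1+t^2)\le xt(\alpha+\beta)$, which proves (A2).

By (A1) and (A2),

$$\frac{a_{ij}^2u_i^2v_j^2}{u_i^2+v_j^2}\le\lambda x_{ij}t_{ij}.$$

Sum over $j$, or over $i$, and use (A1) again:

$$\sum_j\frac{a_{ij}^2v_j^2}{u_i^2+v_j^2}\le\lambda^2,\qquad\sum_i\frac{a_{ij}^2u_i^2}{u_i^2+v_j^2}\le\lambda^2 .$$

The two summands add up to $a_{ij}^2$, so summing over any rectangle gives $\rho(A)\le\lambda^2$. Now let $\lambda\downarrow\mathfrak s(A)$. $\blacksquare$
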